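\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbf P^\omega}
\newcommand{\bE}{\mathbf E^\omega}
\newcommand{\sC}{\mathscr C}
\newcommand{\sG}{\mathscr G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Haar}{Haar}
\DeclareMathOperator{\Var}{Var}
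\DeclareMathOperator{\Cov}{Cov}

\title{\bf Random walks on supercritical percolation clusters\\ are at least diffusive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that simple random walk on an infinite cluster of supercritical Bernoulli percolation is at least diffusive on every Cayley graph, and more generally on every unimodular transitive graph. The annealed probability that the walk lies within distance $r$ of its starting point at time $k$ is $O(r/\sqrt k)$, and in almost every cluster the mean exit time from the ball of radius $r$ is $O(r^2)$. The diffusive lower bound of Lee and Peres is therefore stable under percolation throughout the supercritical phase. The new case is that of amenable graphs of superpolynomial growth. Our proof carries Hutchcroft's method of averaging over the translates of an optimal F{\o}lner set into random environments, where it gives a small-ball inequality valid for every invariant percolation.
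\end{abstract}

\section{Diffusive lower bounds in percolation and their consequences}

This paper shows that supercritical percolation never slows the random walk on a group below the diffusive rate.

\begin{theorem}\label{thm:main}
Let $G=(V,E)$ be an infinite, connected, locally finite, unimodular transitive graph and let $o\in V$. Let $\omega$ be Bernoulli bond percolation with parameter $p>p_c(G)$, let $X$ be simple random walk on $\omega$ started at $o$, and let $\P^*$ be the law of $(\omega,X)$ given that the cluster of $o$ is infinite.
\begin{enumerate}
\item[\rm(i)] There is a constant $C=C(G,p)$ such that
\[
\P^*\bigl(d(X_0,X_k)\le r\bigr)\le \frac{Cr}{\sqrt k}
\]
for all integers $k,r\ge1$. In particular, $\inf_{k\ge 1} k^{-1/2}\,\E^* d(X_0,X_k)>0$.
\item[\rm(ii)] Let $\tau_r=\inf\{k:d(o,X_k)>r\}$. For $\P^*$-almost every $\omega$,
\[
\sup_{r\ge1} r^{-2}\,\bE\tau_r<\infty .
\]
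\end{enumerate}
\end{theorem}

Here $\bP$ and $\bE$ refer to the walk in the fixed configuration $\omega$. The distance $d$ is that of $G$, so both bounds also hold for the larger intrinsic distance of the cluster. The orders $\sqrt k$ and $r^2$ are attained on $\Z^d$. The theorem covers all Cayley graphs and all amenable transitive graphs, since these are unimodular \cite{SW}. An inequality for dependent percolation is stated in Theorem~\ref{thm:general}.

The rest of this section sets up notation, describes the problem that Theorem~\ref{thm:main} answers, and derives part (i) from that inequality. The book \cite{LP} is a general reference.

\subsection{Background and definitions}

We write $\Delta$ for the degree of $G$, $B_r(x)$ for its balls, and $\partial S$ for the set of edges with exactly one endpoint in $S$. The graph is \textbf{amenable} if $\inf|\partial S|/|S|=0$ over finite nonempty sets $S$. The letters $c,C$ denote positive constants that depend only on $G$ and $p$ and may vary from line to line.

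\medskip\noindent\textbf{Walks on subgraphs.}
Given $\omega\subseteq E$, let $\sC=\sC(\omega)$ be the union of its infinite clusters, let $\partial_\omega S=\partial S\cap\omega$, and let $\pi(x)$ be the degree of $x$ in $\omega$. Let $P$ be the transition matrix of simple random walk on $\omega$, which stays put at isolated vertices. It is a self-adjoint contraction of $\ell^2(\sC,\pi)$, whose norm and inner product we denote by $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. For $e=xy$ put $\nabla_e g=g(x)-g(y)$, and let
\[
\cE(g)=\sum_{e\in\omega}(\nabla_e g)^2=\langle g,(1-P)g\rangle .
\]
We use the usual proof of Cheeger's inequality in the following form. If $w\ge0$ satisfies $\sum_{x\in S}w(x)\le|\partial_\omega S|$ for all finite $S\subseteq\sC$, then
\begin{equation}\label{eq:coarea}
\sum_{x\in\sC} w(x)g(x)^2\le\sum_{e\in\omega}|\nabla_e (g^2)|\le\sqrt2\,\|g\|\,\cE(g)^{1/2}
\qquad\text{for all } g\in\ell^2(\sC,\pi).
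\end{equation}
The first inequality comes from integrating over the level sets of $g^2$, and the second is Cauchy--Schwarz.

\medskip\noindent\textbf{Unimodularity.}
A closed transitive subgroup $\Gamma\subseteq\Aut(G)$ is \textbf{unimodular} if its Haar measure can be normalized so that
\begin{equation}\label{eq:haar}
\Haar\{\gamma:\gamma x=y\}=1\qquad\text{for all }x,y\in V,
\end{equation}
and $G$ is unimodular if $\Aut(G)$ is. When $G$ is amenable, every closed transitive subgroup is unimodular \cite{SW}. Unimodularity gives the \emph{mass-transport principle}: $\sum_yF(o,y)=\sum_yF(y,o)$ whenever $F\ge0$ is diagonally invariant. We call a measurable function $h(x)=h(\omega,x)$ \textbf{invariant} if $h(\gamma\omega,\gamma x)=h(\omega,x)$ for all $\gamma\in\Gamma$. If the law of $\omega$ is $\Gamma$-invariant, then mass transport and reversibility give $\E[\pi(o)h(X_j)]=\E[\pi(o)h(o)]$ for invariant $h\geq 0$. Consequently
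\begin{equation}\label{eq:stationary}
\P(X_j\in\mathscr B)\le\Delta\,\P(o\in\mathscr B)
\end{equation}
for every $j$ and every random set $\mathscr B\subseteq\sC$ with invariant indicator.

\medskip\noindent\textbf{The diffusive lower bound.}
Following an observation of Erschler, Lee and Peres \cite{LeePeres} proved that $\E d(X_0,X_k)\ge c\sqrt k$ for the walk on any infinite transitive graph. Lee, Peres and Smart \cite{LPS} added the small-ball estimate $O(r/\sqrt k)$, which is Theorem~\ref{thm:main}(i) with $p=1$. For amenable graphs these proofs turn the walk into a martingale by an equivariant harmonic map into Hilbert space. Hutchcroft \cite{H} found a different route. He averaged over all translates of an isoperimetrically optimal set, and so bounded small-ball probabilities in terms of the isoperimetric and spectral profiles.

\medskip\noindent\textbf{What survives percolation?}
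Benjamini, Lyons and Schramm \cite{BLS} asked which properties of the walk on a Cayley graph are inherited by its infinite percolation clusters; see also \cite{Pete}. For the Lee--Peres theorem their question takes the following form, although we have not seen this case singled out in print.

\begin{problem}\label{prob}
Is simple random walk on the infinite clusters of a Cayley graph at least diffusive for every $p>p_c$?
\end{problem}

On $\Z^d$ the answer is contained in Barlow's Gaussian heat kernel bounds \cite{Barlow}, and on nonamenable Cayley graphs the walk on the clusters has positive speed \cite{BLS}. Chen and Peres \cite{CP} studied positivity of the speed on clusters of lamplighter groups. For general amenable groups, both classical approaches run into difficulty. Isoperimetry combined with volume counting gives the diffusive scale under polynomial growth, but under exponential growth it gives only $k^{1/3}$, even for $p=1$. A harmonic map on $G$ ceases to be harmonic on the cluster, and one would have to show that correcting it does not make it constant. Theorem~\ref{thm:main} solves Problem~\ref{prob} affirmatively.

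\medskip\noindent\textbf{Isoperimetry and supercritical sharpness.}
The \textbf{isoperimetric function} of $G$ is the nondecreasing function
\[
I(m)=\min\{|\partial S|: m\le|S|<\infty\}.
\]
By the theorems of Gromov and Trofimov (see \cite[Section 5]{Woess}), $|B_r(o)|$ is either of order $r$, of order $r^2$, or at least $cr^3$. In the first case $p_c=1$. The Coulhon--Saloff-Coste inequality \cite{CSC,LMS} states that $|\partial S|\ge|S|/2r$ whenever $G$ is unimodular and $|B_r(o)|\ge2|S|$. In the setting of Theorem~\ref{thm:main} we therefore have
\begin{equation}\label{eq:dichotomy}
I(m)\ge cm^{1/2},\quad\text{and either}\quad |B_r(o)|\le Cr^2\ \text{ for all }r\ge1\quad\text{or}\quad I(m)\ge cm^{2/3}\ \text{ for all }m\ge1.
\end{equation}
Our one deep input from percolation theory is the supercritical sharpness theorem of Diskin, Easo, Radhakrishnan, Sudakov and Tassion. We need this special case of \cite[Theorem 2]{DERST}: on any infinite transitive graph, for each $q>p_c$ there is $c_0>0$ such that
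\begin{equation}\label{eq:sharpness}
\P_q(S\text{ is not connected to infinity})\le e^{-c_0I(|S|)}\qquad\text{for all finite nonempty }S\subset V.
\end{equation}

\subsection{A general inequality and its consequences}

\noindent\textbf{Small balls in invariant percolation.}
For $p<1$ an infinite cluster contains arbitrarily bad traps, so we compare its isoperimetry with that of $G$ one vertex at a time. For $x\in\sC$ and $r\ge1$ define
\[
A(x)=\sup_S\frac{I(|S|)}{|\partial_\omega S|}
\qquad\text{and}\qquad
A_r(x)=\sup_S\frac{\min\{|S|/r,\,I(|S|)\}}{|\partial_\omega S|}\le A(x),
\]
where $S$ ranges over the finite $\omega$-connected sets containing $x$. The second quantity discounts traps that are too small to matter at scale $r$.

\begin{theorem}\label{thm:general}
Let $G$ be an infinite, connected, locally finite, amenable transitive graph, and let $\omega$ be a random set of edges whose law is invariant under a closed transitive subgroup $\Gamma\subseteq\Aut(G)$. Let $h\ge0$ be a bounded invariant function vanishing outside $\sC$. Then for all integers $k,r\ge1$,
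\[
\E\bigl[\pi(o)\,h(X_0)h(X_k)\,\one(d(X_0,X_k)\le r)\bigr]
\le\frac{60\Delta r}{\sqrt k}\,\E\bigl[\pi(o)A_r(o)h(o)^2\bigr].
\]
\end{theorem}

The integrand on the right is read as zero when $h(o)=0$. We prove Theorem~\ref{thm:general} in Section~\ref{sec:proof}. To apply it to Bernoulli percolation we need moments of $A$.

\begin{prop}\label{prop:tail}
In the setting of Theorem~\ref{thm:main} there is a constant $a<\infty$ such that, for all $t,r\ge1$,
\[
\P^*(A(o)>t)\le Ce^{-ct}
\qquad\text{and}\qquad
\P^*(A_r(o)>a)\le Ce^{-cI(r)}.
\]
\end{prop}

That supercritical clusters almost surely inherit the anchored isoperimetry of $G$ is a recent theorem of Diskin, Lichev, Radhakrishnan, Sudakov and Verhoeven \cite{DLRSV}, proved earlier for $\Z^d$ by Pete \cite{Pete}. Proposition~\ref{prop:tail} is a quantitative form of their theorem, and we claim no novelty for it. For completeness we derive it from \eqref{eq:sharpness} in Section~\ref{sec:tail}.

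\begin{proof}[Proof of Theorem~\ref{thm:main}(i) given Theorem~\ref{thm:general} and Proposition~\ref{prop:tail}]
If $G$ is amenable, take $h=\one_{\sC}$ and use that $\E^*A(o)<\infty$ and that $1\le\pi\le\Delta$ on $\sC$.

Suppose that $G$ is nonamenable, so that $I(m)\ge cm$. Let $M=k^{1/5}$ and $\sG=\{x\in\sC:A(x)\le M\}$. Splitting a finite set into its $\omega$-connected components shows that \eqref{eq:coarea} applies with $w=cM^{-1}\one_{\sG}$. Hence $\cE(g)\ge cM^{-2}\|g\|^2$ for $g$ supported on $\sG$. The kernel $\one_{\sG}P\one_{\sG}$ is self-adjoint with nonnegative entries, so its norm is at most $1-cM^{-2}$. By \eqref{eq:stationary}, the walk leaves $\sG$ by time $k$ with probability at most $Cke^{-cM}$. Therefore
\begin{equation}\label{eq:nonamenable}
\P^*(d(X_0,X_k)\le r)\le C\Delta^{r}e^{-ck^{3/5}}+Cke^{-ck^{1/5}}\le Ce^{-ck^{1/5}}\qquad\text{if }r\le\sqrt k.
\end{equation}
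For $r>\sqrt k$ there is nothing to prove.
\end{proof}

\begin{remark}
Taking $h(x)=\one(x\in\sC,\,A(x)\le M)$ and using \eqref{eq:stationary} gives
\[
\P\bigl(o\in\sC,\ d(X_0,X_k)\le r\bigr)\le\frac{60\Delta^2Mr}{\sqrt k}+2\Delta\,\P\bigl(o\in\sC,\ A(o)>M\bigr).
\]
On an amenable graph, the walk on any invariant percolation is thus at least diffusive as soon as $A$ is almost surely finite. Some hypothesis is necessary, because the walk on the uniform spanning tree of $\Z^2$ is subdiffusive \cite{BM}.
\end{remark}

\noindent\textbf{Confinement and the iterated logarithm.}
On a transitive graph, a small-ball estimate can be iterated using the Markov property. The annealed walk is not Markovian, but the freedom to choose $h$ in Theorem~\ref{thm:general} serves the same purpose.

\begin{corollary}\label{cor:confine}
In the setting of Theorem~\ref{thm:main},
\begin{equation}\label{eq:confine}
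\P^*(\tau_r>k)\le C\exp\bigl[-c\min\{k/r^2,\,k^{1/5}\}\bigr]
\end{equation}
for all integers $k,r\ge1$. Moreover, $\P^*$-almost surely,
\[
\liminf_{k\to\infty}\sqrt{\frac{\log\log k}{k}}\;\max_{j\le k}d(X_0,X_j)\ge c .
\]
\end{corollary}

The normalization is that of Chung's law of the iterated logarithm on $\Z^d$.

\begin{proof}[Proof of Corollary~\ref{cor:confine} given Theorem~\ref{thm:general} and Proposition~\ref{prop:tail}]
In proving \eqref{eq:confine} we may assume that $G$ is amenable, by \eqref{eq:nonamenable}, and that $r\ge k^{2/5}$, by monotonicity in $r$. Let $\sG=\{x\in\sC:A_{2r}(x)\le a\}$ and $\ell=\lceil(240\Delta ar)^2\rceil$. Equip the bounded invariant functions vanishing outside $\sC$ with the inner product $(h,h')=\E[\pi(o)h(o)h'(o)]$, and define
\[
Th(x)=\one_{\sG}(x)\sum_{y\in B_{2r}(x)\cap\sG}P^\ell(x,y)h(y).
\]
The operator $T$ is symmetric by reversibility and mass transport. Theorem~\ref{thm:general}, applied to $|h|\one_{\sG}$, gives $|(h,Th)|\le\frac12(h,h)$. Thus $T$ has norm at most $1/2$.

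Let $j=\lfloor k/\ell\rfloor$. If $\tau_r>k$, then consecutive terms of the sequence $X_0,X_\ell,\dots,X_{j\ell}$ are within distance $2r$. Either all of these terms lie in $\sG$ or one of them does not, so \eqref{eq:stationary} and \eqref{eq:dichotomy} yield
\[
\P(o\in\sC,\ \tau_r>k)\le(\one_{\sC},T^j\one_{\sC})+(j+1)\Delta\,\P(o\in\sC\setminus\sG)\le\Delta2^{-j}+Cke^{-c\sqrt r}.
\]
This proves \eqref{eq:confine}. Now take $k=2^i$ and $r=\lfloor\delta\sqrt{k/\log\log k}\rfloor$. For small $\delta$ the bounds \eqref{eq:confine} are summable in $i$. The last claim follows from Borel--Cantelli and the monotonicity of the running maximum.
\end{proof}

\noindent\textbf{Almost every cluster.}
Applying Borel--Cantelli to \eqref{eq:confine} loses a factor $\log\log r$ in Theorem~\ref{thm:main}(ii). Section~\ref{sec:quenched} removes this factor with a concentration estimate. Our quenched conclusion concerns exit times, and so implies that $\liminf_k k^{-1/2}\,\bE\max_{j\le k}d(X_0,X_j)>0$ almost surely. We do not prove the quenched bound without the maximum, and we do not treat nonunimodular graphs.

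\section{Proof of the general inequality}\label{sec:proof}

The idea we take from \cite{H} is the following. If $|\partial W|\le|W|/2r$, then at least half of the translates of $W$ that contain $o$ also contain any given point of $B_r(o)$. A small-ball probability is therefore at most twice the probability that a walk started uniformly in $W$ ends in $W$. This step needs invariance only in law, so it applies to percolation when $W$ is a deterministic subset of $G$.

In \cite{H} the probability of ending in $W$ is estimated through the spectral profile, and a diffusive bound then requires a regularity assumption on the profiles. Traps ruin the spectral profile of a cluster, so we use a weighted inequality instead. The next lemma lets us dispense with regularity assumptions. Its proof uses the method of atoms of Watkins, Mader and Hamidoune \cite{Watkins,Mader,Hamidoune}.

\begin{lemma}\label{lem:wall}
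Let $G$ be as in Theorem~\ref{thm:general}, let $r\ge1$, and let $W$ be a smallest nonempty finite set with $|\partial W|\le|W|/2r$. Then
\[
\min\{m,|W|\}\le5r\,I(m)\qquad\text{for every integer }m\ge1.
\]
\end{lemma}

\begin{proof}
Since $I$ is nondecreasing, we may assume that $m\le|W|$. Let $b=I(m)$, and let $S$ be a smallest set with $|S|\ge m$ and $|\partial S|=b$. Suppose that $\gamma S\ne S$. By submodularity of the edge boundary,
\[
|\partial(S\cap\gamma S)|\le2b-|\partial(S\cup\gamma S)|\le b .
\]
The minimality of $S$ forces $|S\cap\gamma S|<m$, and the minimality of $W$ then gives
\begin{equation}\label{eq:atom}
|S\cap\gamma S|\le2r\,|\partial(S\cap\gamma S)| .
\end{equation}
We integrate this inequality using \eqref{eq:haar}. First, $\int_\Gamma|S\cap\gamma S|\,d\gamma=|S|^2$. The set $\{\gamma:\gamma S=S\}$ has measure at most $b$, since its elements permute the at most $b$ vertices of $S$ that are incident to $\partial S$. Next, each edge of $\partial(S\cap\gamma S)$ either lies in $\partial S$ and has its inner endpoint in $\gamma S$, or lies in $\partial(\gamma S)$ and has its inner endpoint in $S$. Hence $\int_\Gamma|\partial(S\cap\gamma S)|\,d\gamma\le2b|S|$. Integrating \eqref{eq:atom} over $\{\gamma:\gamma S\ne S\}$ gives $|S|^2-b|S|\le4rb|S|$, so that $m\le|S|\le5rb$.
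\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We may assume that the right-hand side is finite. Let $W$ be as in Lemma~\ref{lem:wall}; it exists by amenability. Put $f=h\one_W$.

\medskip\noindent\textbf{Averaging over translates.}
If $\gamma o\in W$ and $\gamma y\notin W$, then $\gamma$ maps one of the first $d(o,y)$ vertices of a fixed geodesic from $o$ to $y$ to a vertex of $W$ incident to $\partial W$. So for $y\in B_r(o)$,
\[
\Haar\{\gamma:\gamma o,\gamma y\in W\}\ge|W|-r|\partial W|\ge|W|/2 .
\]
The function $F(x,y)=\E[\pi(x)h(x)P^k(x,y)h(y)]$ is nonnegative and diagonally invariant. By \eqref{eq:haar},
\begin{equation}\label{eq:average}
\E\langle f,P^kf\rangle=\sum_{x,y\in W}F(x,y)
=\sum_{y\in V}F(o,y)\Haar\{\gamma:\gamma o,\gamma y\in W\}
\ge\frac{|W|}2\sum_{y\in B_r(o)}F(o,y).
\end{equation}
The last sum is the quantity we want to bound.

\medskip\noindent\textbf{A weighted isoperimetric inequality.}
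Fix $\omega$. If $S\subseteq\sC$ is finite and $\omega$-connected and $x\in S$, then Lemma~\ref{lem:wall} gives
\[
|S\cap W|\le5r\min\{|S|/r,\,I(|S|)\}\le5r\,A_r(x)\,|\partial_\omega S| .
\]
It follows that $\sum_{x\in S\cap W}A_r(x)^{-1}\le5r|\partial_\omega S|$. Both sides add over $\omega$-connected components, so this holds for every finite $S\subseteq\sC$. By \eqref{eq:coarea},
\begin{equation}\label{eq:hardy}
\sum_{x\in W\cap\sC}\frac{g(x)^2}{A_r(x)}\le5\sqrt2\,r\,\|g\|\,\cE(g)^{1/2}\qquad\text{for all }g\in\ell^2(\sC,\pi).
\end{equation}

\medskip\noindent\textbf{The walk is unlikely to end in $W$.}
Let $N$ be a geometric random variable on $\{0,1,\dots\}$ with mean $k/4$, and let
\[
g=\sum_{i\ge0}\P(N=i)P^if=\Bigl(1+\frac k4(1-P)\Bigr)^{-1}f .
\]
Every term $\langle f,P^if\rangle$ is nonnegative. For even $i\le k$ it is at least $\langle f,P^kf\rangle$, by the spectral theorem. Since $\P(N\text{ is even})\ge1/2$ and $\P(N>k)\le1/4$, we get $\langle f,P^kf\rangle\le4\langle f,g\rangle$. On the other hand,
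\[
\langle f,g\rangle=\|g\|^2+\frac k4\cE(g)\ge\sqrt k\,\|g\|\,\cE(g)^{1/2}.
\]
Cauchy--Schwarz and \eqref{eq:hardy} therefore give
\[
\langle f,g\rangle^2\le\Bigl(\sum_x\pi(x)^2A_r(x)f(x)^2\Bigr)\cdot\frac{5\sqrt2\,r}{\sqrt k}\,\langle f,g\rangle ,
\]
and hence
\begin{equation}\label{eq:escape}
\langle f,P^kf\rangle\le\frac{20\sqrt2\,\Delta r}{\sqrt k}\sum_{x\in W}\pi(x)A_r(x)h(x)^2 .
\end{equation}

\medskip\noindent\textbf{Conclusion.}
By invariance, the sum in \eqref{eq:escape} has expectation $|W|\,\E[\pi(o)A_r(o)h(o)^2]$. Comparing with \eqref{eq:average} proves the theorem, since $40\sqrt2<60$.
\end{proof}

\section{The moment assumptions hold for Bernoulli percolation}\label{sec:tail}

We now prove Proposition~\ref{prop:tail}. The sprinkling scheme follows \cite{H2} and \cite[Section 2]{DERST}. To avoid a union bound over all sets with small boundary, we use Marx's \emph{important cuts} \cite{Marx}.

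Let $H$ be a finite graph, let $Z$ be a set of its vertices, and let $o\notin Z$. A \textbf{candidate} is a connected vertex set that contains $o$ and avoids $Z$. A candidate $S$ is \textbf{important} if $|\partial_HS'|>|\partial_HS|$ for every candidate $S'\supsetneq S$. Let $\cS_s(H,Z)$ be the family of important candidates with $|\partial_HS|\le s$. Every candidate with at most $s$ boundary edges is contained in a member of this family. The boundaries of its members are distinct important $(o,Z)$-cuts in the usual sense, so the bound of Chen, Liu and Lu \cite{CLL} (see \cite[Theorem 8.11]{Cygan} for edge cuts) reads
\begin{equation}\label{eq:important}
|\cS_s(H,Z)|\le4^s .
\end{equation}
Let $\mathcal N(S)$ be the set of neighbours of $S$ in $H$ that lie outside $S\cup Z$. By passing from a set $T$ to the component of $o$ in $T$, we see that a candidate $S$ is important if and only if
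\begin{equation}\label{eq:criterion}
|\partial_HT|>|\partial_HS|\quad\text{for every }T\supseteq S\text{ that avoids }Z\text{ and meets }\mathcal N(S).
\end{equation}
Call an edge a \textbf{$Z$-edge} if it has an endpoint in $Z$.

\begin{lemma}\label{lem:witness}
Let $S\in\cS_s(H,Z)$. There is a set of at most $2s$ $Z$-edges, including all those incident to $S$, such that $S$ remains important when any of the other $Z$-edges are deleted.
\end{lemma}

\begin{proof}
Let $b=|\partial_HS|$, and let $T\supseteq S$ avoid $Z$. If $T$ misses $\mathcal N(S)$, then $\partial_HT\supseteq\partial_HS$. Together with \eqref{eq:criterion}, this shows that $\partial_HS$ is a minimum cut between $S$ and $Z$. By Menger's theorem there are $b$ edge-disjoint paths from $S$ to $Z$, which we stop on reaching $Z$. They use every edge of $\partial_HS$ and exactly $b$ $Z$-edges.

Fix $v\in\mathcal N(S)$ and view these paths as a flow of value $b$ from $S\cup\{v\}$ to $Z$, with unit capacities. By \eqref{eq:criterion} this flow is not maximal. It therefore has an augmenting path, which uses just one further $Z$-edge. Since $|\mathcal N(S)|\le b$, at most $2b$ $Z$-edges are used in total. The augmented flows certify \eqref{eq:criterion} as long as these edges are kept.
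\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tail}]
If $p=1$ then $A\le1$, so assume that $p<1$. We will find $\alpha\in(0,1)$ such that
\begin{equation}\label{eq:trap}
\P\bigl(\text{some finite $\omega$-connected }S\ni o\text{ has }I(|S|)\ge n\text{ and }|\partial_\omega S|\le\alpha n\bigr)\le Ce^{-cn}
\end{equation}
for all $n\geq 1$. This suffices. Indeed, suppose that $o\in\sC$ and $A(o)>t\ge1/\alpha$. Since $|\partial_\omega S|\ge1$ for all finite $S\ni o$, the event in \eqref{eq:trap} occurs for some integer $n=I(|S|)>t$. If $A_r(o)>1/\alpha$, then it occurs with $|S|>r$, and so for some $n\ge I(r)$. Summing over $n$ gives both claims, with $a=1/\alpha$.

Let $s=\lfloor\alpha n\rfloor$. It is enough to bound the probability that such a set exists inside a finite set $\Lambda\ni o$, uniformly in $\Lambda$. Discard the edges with no endpoint in $\Lambda$, and let $Z$ be the outer vertex boundary of $\Lambda$. The probability in question is at most
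\[
\Sigma=\sum_{S:\,I(|S|)\ge n}\P\bigl(S\in\cS_s(\omega,Z)\bigr).
\]
Fix $q\in(p_c,p)$, and write $\omega=\eta\cup\zeta$ for independent percolations $\eta$ and $\zeta$ with parameters $q$ and $\eps\in(0,1)$. Let $K\supseteq Z$ be the set of vertices joined to $Z$ in $\eta$.

\medskip\noindent\textbf{Creating many contacts with $K$.}
Fix $S\subseteq\Lambda$ with $I(|S|)\ge n$. Let $\Psi$ count the edges of $\partial S$ whose outer endpoint is joined to $Z$ by a possibly trivial $\eta$-path avoiding $S$. Then $\E(1-q)^\Psi$ is the probability that $S$ is not joined to $Z$ in $\eta$, which is at most $e^{-c_0n}$ by \eqref{eq:sharpness}. By Markov's inequality there is $c_1>0$ such that $\P(\Psi\ge c_1n)\ge1/2$ once $n$ exceeds a constant, as we may assume.

Condition on the restriction of $\omega$ to the edges with an endpoint in $S$. By \eqref{eq:criterion}, the event $\{S\in\cS_s(\omega,Z)\}$ is increasing in the remaining edges, and so is $\{\Psi\ge c_1n\}$. The event $\{\eta\cap\partial S=\emptyset\}$ is conditionally independent of the remaining edges and has conditional probability $(1-q/p)^{|\partial_\omega S|}$. By Harris's inequality, all three events hold with probability at least
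\[
\tfrac12(1-q/p)^s\,\P\bigl(S\in\cS_s(\omega,Z)\bigr).
\]
When they do, $S$ avoids $K$, and the number $m(S)$ of edges of $G$ between $S$ and $K$ is at least $c_1n$. Also $S\in\cS_s(\omega,K)$, because enlarging $Z$ only removes competing candidates. Thus
\begin{equation}\label{eq:step1}
\Sigma\le2(1-q/p)^{-s}\,\E\,\#\{S\in\cS_s(\omega,K):m(S)\ge c_1n\},
\end{equation}
where the family is taken to be empty if $o\in K$.

\medskip\noindent\textbf{Many closed contacts are unlikely.}
Condition on $K$, with $o\notin K$, and on the restriction of $\omega$ to the edges with no endpoint in $K$. Then $\xi=\omega\cap\partial K$ is Bernoulli percolation on $\partial K$ with parameter $\eps$, and it determines the family $\cS_s(\omega,K)$. Denote this family by $\cS(\xi)$. Let $\xi'$ be obtained by keeping each edge of $\xi$ independently with probability $1/2$.

Fix $S$ with $m(S)\ge c_1n$. Consider the event that $S\in\cS(\xi')$ and that $\xi$ and $\xi'$ agree on the edges between $S$ and $K$. By Lemma~\ref{lem:witness}, its probability is at least $4^{-s}\,\P(S\in\cS(\xi))$. For an upper bound, condition on $\xi'$. If $S\in\cS(\xi')$, then at least $c_1n-s$ edges between $S$ and $K$ are absent from $\xi'$. Each of them is also absent from $\xi$ with probability $\beta=(1-\eps)/(1-\eps/2)<1$, independently of the others. Hence
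\[
\P(S\in\cS(\xi))\le4^s\beta^{c_1n-s}\,\P(S\in\cS(\xi')).
\]
Sum over $S$ using \eqref{eq:important}, and insert the result into \eqref{eq:step1}. This gives
\[
\Sigma\le2\Bigl(\frac{16}{\beta(1-q/p)}\Bigr)^{\alpha n}\beta^{c_1n},
\]
which proves \eqref{eq:trap} when $\alpha$ is small enough.
\end{proof}

\section{Exit times are diffusive in almost every cluster}\label{sec:quenched}

It remains to prove Theorem~\ref{thm:main}(ii). We show that a smoothed small-ball probability has small variance as a function of $\omega$. Bounding a variance through the Green function is standard in stochastic homogenization \cite{GO}. The way we combine it with stationarity and transience is modelled on the indistinguishability argument of Lyons and Schramm \cite{LS}.

Let $Lg(x)=\sum_{y:\,xy\in\omega}(g(x)-g(y))$. The first lemma is a version of the standard isoperimetric estimate for Green functions; compare \cite{Thomassen,LMS}.

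\begin{lemma}\label{lem:green}
Suppose that $o\in\sC$. Let $g\ge0$ be a summable function, supported on the cluster of $o$, with $Lg\le\one_{\{o\}}$ on $\{g>0\}$. For $t>0$, the set $S_t=\{g>t\}$ is either empty or an $\omega$-connected set containing $o$. Moreover, for every $m\ge1$, the interval $J_m=\{t>0:m\le|S_t|<2m\}$ has length at most $2\Delta A(o)^2m/I(m)^2$.
\end{lemma}

\begin{proof}
Let $T$ be an $\omega$-connected component of the finite set $S_t$. Since $\partial_\omega T\ne\emptyset$,
\[
0<\sum_{e\in\partial_\omega T}|\nabla_eg|=\sum_{x\in T}Lg(x)\le\one(o\in T).
\]
This proves the first claim. Together with Cauchy--Schwarz, it also gives
\[
I(m)^2/A(o)^2\le|\partial_\omega S_t|^2\le\sum_{e\in\partial_\omega S_t}|\nabla_eg|^{-1}\qquad\text{for }t\in J_m .
\]
Integrate over $J_m$. Each edge contributes at most $1$, and at most $2\Delta m$ edges contribute.
\end{proof}

We also need a variance bound that tolerates conditioning on $\{o\in\sC\}$. Inequalities of this kind for increasing events go back to Ding and Mossel \cite{DM}. The following crude form is enough.

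\begin{lemma}\label{lem:variance}
Let $p_c<p<1$, let $\theta=\P(o\in\sC)$, and let $F(\omega)\in[0,1]$ be measurable. Then
\[
\theta^2\Var_{\P^*}(F)\le2\sqrt D+D,
\qquad\text{where}\qquad
D=\E\sum_{e\in\omega}\one\bigl(o\in\sC(\omega\setminus e)\bigr)\bigl(F(\omega)-F(\omega\setminus e)\bigr)^2 .
\]
\end{lemma}

\begin{proof}
Enumerate the edges. For a given $i$, write $\varphi^+$ and $\varphi^-$ for the values of $\varphi$ with the $i$th edge open and closed, put $\partial_i\varphi=\varphi^+-\varphi^-$, and let $\E_i$ be conditional expectation given the first $i-1$ edges. By orthogonality of martingale increments, bounded functions satisfy
\[
\Cov(\varphi,\varphi')=p(1-p)\sum_i\E\bigl[\E_i(\partial_i\varphi)\,\E_i(\partial_i\varphi')\bigr].
\]
Let $Y=\one(o\in\sC)$, $\bar F=F-\E^*F$ and $f=Y\bar F$. Put $\chi_i=\partial_iY\in\{0,1\}$ and $\delta_i=Y^-|\partial_iF|$. Then
\[
|\partial_if-\chi_i\bar F^+|=\delta_i
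\qquad\text{and}\qquad
\chi_i(\bar F^+)^2\le\partial_i(f^2)+2\delta_i .
\]
Since $|\bar F|\le1$ and $(\E_i\chi_i\bar F^+)^2\le\E_i\chi_i\cdot\E_i\chi_i(\bar F^+)^2$, it follows that
\[
(\E_i\partial_if)^2\le\E_i\chi_i\cdot\E_i\partial_i(f^2)+4\,\E_i\chi_i\cdot\E_i\delta_i+(\E_i\delta_i)^2 .
\]
We have $\E f=0$ and $p(1-p)\sum_i\E\delta_i^2\le D$. Summing over $i$ and using Cauchy--Schwarz therefore gives
\[
\E f^2\le\Cov(Y,f^2)+4\sqrt{\Var(Y)\,D}+D\le(1-\theta)\E f^2+2\sqrt D+D .
\]
Finally, $\E f^2=\theta\Var_{\P^*}(F)$.
\end{proof}

Fix $r\ge1$ and $0<\lambda\le1/r$. Let $N$ be an independent geometric random variable on $\{0,1,\dots\}$ with mean $1/\lambda$. With $\bE_x$ referring to the walk started at $x$, define
\[
\psi_z(y)=\min\bigl\{1,(2-d(z,y)/r)_+\bigr\},\qquad v_z(x)=\bE_x\psi_z(X_N),\qquad u(x)=v_x(x).
\]
The function $u$ is invariant, and
\begin{equation}\label{eq:v}
(L+\lambda\pi)v_z=\lambda\pi\psi_z,\qquad |v_z(x)-u(x)|\le d(z,x)/r .
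\end{equation}

\begin{prop}\label{prop:concentration}
In the setting of Theorem~\ref{thm:main}, suppose that $p<1$ and that $I(m)\ge cm^{2/3}$ for all $m$. Then $\Var_{\P^*}(u(o))\le Cr^{-1/32}$, uniformly in $\lambda\le1/r$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:variance} with $F=u(o)$, it suffices to prove that $D\le Cr^{-1/16}$.

\medskip\noindent\textbf{The function $u$ has small gradient.}
Let $Q(x)=\sum_{y:\,xy\in\omega}(u(x)-u(y))^2$, which is at most $\Delta$. By \eqref{eq:v}, $|Lu(o)|\le|Lv_o(o)|+\Delta/r\le2\Delta/r$. Mass transport then gives
\begin{equation}\label{eq:gradient}
\E Q(o)=2\,\E[u(o)Lu(o)]\le4\Delta/r .
\end{equation}

\medskip\noindent\textbf{The effect of deleting an edge.}
Suppose that $o\in\sC$, and abbreviate $A=A(o)$, $v=v_o$ and $\psi=\psi_o$. Define
\[
g(x)=\sum_{i\ge0}(1+\lambda)^{-i-1}P^i(o,x)/\pi(x)
\]
on the cluster of $o$, and set $g=0$ elsewhere. Then $(L+\lambda\pi)g=\one_{\{o\}}$ and $\sum_x\pi(x)g(x)=1/\lambda$. Let $\kappa=r^{-1/16}$ and $S=\{g>\kappa\}$. Summing the bound of Lemma~\ref{lem:green} over dyadic scales shows that $\{t>0:|S_t|\ge m\}$ has length at most $CA^2m^{-1/3}$. Hence
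\begin{equation}\label{eq:green}
\max g\le CA^2\qquad\text{and}\qquad|S|\le CA^6\kappa^{-3}.
\end{equation}

Let $e=xy\in\omega$ be such that $o\in\sC(\omega\setminus e)$, and let $g^-$ and $v^-$ be the functions $g$ and $v$ for the configuration $\omega\setminus e$. Deleting $e$ removes at most one edge from $\partial_\omega T$, and it leaves at least one when $T\ni o$ is finite. So the deletion at most doubles $A$, and $\max g^-\le CA^2$.

Let $\delta_e=v(o)-v^-(o)$. Subtract the two versions of the equation in \eqref{eq:v}, and sum the result against $g$ or against $g^-$. This gives the two identities
\[
\delta_e=\lambda\sum_{z\in\{x,y\}}g(z)(\psi-v^-)(z)-\nabla_eg\,\nabla_ev^-
=\lambda\sum_{z\in\{x,y\}}g^-(z)(\psi-v)(z)-\nabla_eg^-\,\nabla_ev .
\]
Since $\psi$, $v$ and $v^-$ take values in $[0,1]$, we obtain
\begin{equation}\label{eq:influence}
|\delta_e|\le\lambda(g(x)+g(y))+|\nabla_eg|
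\qquad\text{and}\qquad
|\delta_e|\le CA^2(\lambda+|\nabla_ev|).
\end{equation}

\medskip\noindent\textbf{Edges with no endpoint in $S$.}
The sum of $(\nabla_eg)^2$ over these edges is at most
\[
\sum_{e\in\omega}\nabla_eg\,\nabla_e(g\wedge\kappa)=\sum_x(g\wedge\kappa)(x)\,Lg(x)\le\kappa .
\]
The sum of $\lambda^2(g(x)+g(y))^2$ over them is at most $2\kappa\lambda^2\sum_x\pi(x)g(x)\le2\kappa$. By the first bound in \eqref{eq:influence}, these edges contribute at most $6\kappa$ to $D$.

\medskip\noindent\textbf{Edges with an endpoint in $S$.}
By Lemma~\ref{lem:green}, both endpoints of such an edge are within distance $|S|$ of $o$. So \eqref{eq:v} gives $|\nabla_ev|\le|\nabla_eu|+2|S|/r$. By the second bound in \eqref{eq:influence}, these edges contribute at most
\begin{equation}\label{eq:near}
C\,\E^*\Bigl[A^4\sum_{x\in S}Q(x)\Bigr]+Cr^{-2}\,\E^*\bigl[A^4|S|^3\bigr].
\end{equation}
All moments of $A$ are finite by Proposition~\ref{prop:tail}, so \eqref{eq:green} bounds the second term by $C\kappa^{-9}r^{-2}$. For the first term, note that the formula defining $g(x)$ is symmetric in $o$ and $x$. Mass transport, Cauchy--Schwarz, \eqref{eq:gradient} and \eqref{eq:green} then give
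\[
\E^*\sum_{x\in S}Q(x)^2=\E^*\bigl[Q(o)^2|S|\bigr]\le Cr^{-1/2}\kappa^{-3}.
\]
Since $\E^*[A^8|S|]\le C\kappa^{-3}$, a further use of Cauchy--Schwarz bounds the first term of \eqref{eq:near} by $C\kappa^{-3}r^{-1/4}$. Altogether,
\[
D\le C\bigl(\kappa+\kappa^{-3}r^{-1/4}+\kappa^{-9}r^{-2}\bigr)\le Cr^{-1/16}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
For $p=1$ the claim follows from \eqref{eq:confine}, so let $p<1$. We treat the two alternatives in \eqref{eq:dichotomy} in turn.

Suppose that $|B_r(o)|\le Cr^2$. Let $\pi(x)g(x)$ be the expected number of visits to $x$ before $\tau_r$, with $g=0$ outside the cluster of $o$. Lemma~\ref{lem:green} applies to $g$. Since $I(m)\ge c\sqrt m$,
\[
\bE\tau_r\le\Delta\int_0^\infty|S_t|\,dt\le CA(o)^2\sum_{j\ge0:\,2^j\le|B_r(o)|}2^j\le CA(o)^2r^2 .
\]

Now suppose that $I(m)\ge cm^{2/3}$. Let $r\ge2$ be a power of two and let $\lambda=1/(Mr^2)$, where $M$ is an integer. By part (i), for every $n\ge1$,
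\[
\E^*u(o)\le\P^*\bigl(d(X_0,X_N)\le2r\bigr)\le\lambda n+Cr/\sqrt n .
\]
Taking $n$ to be a large multiple of $r^2$, we can fix $M$, independently of $r$, so that $\E^*u(o)\le1/8$. Call $x\in\sC$ \emph{slow} if $u(x)>1/4$. By Proposition~\ref{prop:concentration} and Chebyshev's inequality, $\P^*(o\text{ is slow})\le Cr^{-1/32}$.

Let $\ell=4Mr^2$, so that $\P(N>\ell)\le1/4$. From a vertex $x\in\sC$ that is not slow, the walk leaves $B_r(x)$ within $\ell$ steps with probability at least $1/2$. If $x\in B_{r/2}(o)$, it has then left $B_{r/2}(o)$. The Markov property gives
\[
\bP(\tau_{r/2}>j\ell)\le2^{-j}+\sum_{i<j}\bP(X_{i\ell}\text{ is slow}).
\]
With $J=\lceil r^{1/100}\rceil$, we conclude that $\bE\tau_{r/2}\le\ell(2+R_r)$, where
\[
R_r=J\sum_{i<J}\bP(X_{i\ell}\text{ is slow})+\sum_{j>J}\bP(\tau_{r/2}>j\ell).
\]
By \eqref{eq:stationary} and \eqref{eq:confine},
\[
\E^*R_r\le CJ^2r^{-1/32}+C\sum_{j>J}e^{-cj^{1/5}}\le Cr^{-1/100}.
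\]
This is summable over powers of two, so $R_r\to0$ almost surely along that sequence. Since $\tau_r$ is nondecreasing in $r$, the theorem follows.
\end{proof}

\end{document}
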